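\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,a4wide}

\newtheorem{theor}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Spherical designs and zeta functions of conformally flat tori.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a lattice of rank $n$ whose layers are spherical $4$-designs. Coulangeon proved that, for $s>\frac n2$, the flat torus $\R^n/L^*$ is a strict local minimum of the spectral zeta function among flat tori of the same volume. We prove this among all conformally flat metrics, on a neighbourhood which does not depend on $s$ and in which the conformal factor is only subject to an explicit upper bound. For $s\geq Cn$, with $C$ an absolute constant, no condition on the conformal factor is needed: the flat metric is the unique global minimum over its own conformal class and all nearby ones. In dimension $n>2$, the statement becomes false for every $s>\frac n2$ if arbitrary metrics are allowed.
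\end{abstract}

\maketitle

\section*{Introduction.}
A finite subset of a sphere centred at the origin of $\R^n$ is a \textit{$4$-design} if every polynomial of degree at most $4$ has the same mean over the subset as over the sphere. The \textit{layers} of a lattice $L$ are the nonempty sets of its vectors of a given positive length. For many remarkable lattices, such as $\mathbb A_2$, $\mathbb D_4$, $\mathbb E_8$, the Leech lattice and the Barnes-Wall lattices, all layers are $4$-designs. This property has consequences for the Epstein zeta function
\begin{equation*}
\zeta(L,s)=\sum_{p\in L\setminus\{0\}}|p|^{-2s},\qquad s>\tfrac n2 .
\end{equation*}
Following work of Delone and Ryshkov \cite{DR} and of Sarnak and Str\"ombergsson \cite{SS}, the first assertion of \cite[Theorem 1]{C} reads as follows.

\begin{theo}[Coulangeon (2006)]
If all layers of a lattice $L$ of covolume $1$ are $4$-designs, then for each $s>\frac n2$ the function $\zeta(\cdot,s)$ has a strict local minimum at $L$ among lattices of covolume $1$.
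\end{theo}

The same theorem also treats the height of flat tori and, under a sign condition, the range $0<s<\frac n2$. Since then, Hessians have been studied for lattices with weaker design properties \cite{HMTVZ,JVZ}, and global optimality has been proved for $\mathbb E_8$ and the Leech lattice \cite{CKMRV} (see \cite{LW} for dimension four). In these works the competitors are lattices or point configurations. An extension of the theorem above to periodic configurations is stated in \cite{CS}; we come back to it in Section \ref{fr}.

The problem has a second origin, which suggests a different class of competitors. Up to a normalization, $\zeta(L,s)$ is the spectral zeta function of the flat torus $T=\R^n/L^*$, and one may ask whether it increases when the torus is allowed to curve. For a smooth metric $g$ on $T$, let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the nonzero eigenvalues of $\Delta_g/4\pi^2$, and put
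\begin{equation*}
\zeta(g,s)=\sum_{i\geq1}\lambda_i^{-s},\qquad s>\tfrac n2.
\end{equation*}
Critical metrics for the heat trace are studied in \cite{EI2}, and Okikiolu \cite{O1} determined the symbol of the Hessian of $\zeta(\cdot,s)$, which governs its behaviour at high frequencies. Extremal properties of flat tori under conformal deformations are known for the determinant in dimensions $2$ and $3$ \cite{OPS,R}, and for the regularized value at $s=1$ in dimension $2$ (\cite{Mo,LL}, see the account in \cite{O2}). The result closest to ours concerns the limit $s\to\infty$. By the conformal volume bound of Li and Yau \cite{LY} and El Soufi and Ilias \cite{EI1}, the flat metric maximizes $\lambda_1$ in its conformal class, at fixed volume, as soon as the first layer of $L$ is a $2$-design. We know of no earlier result of this kind on tori for a finite $s>\frac n2$.

Let $\mathcal P_n^\circ$ be the set of positive definite symmetric matrices of determinant $1$, and let $L$ have covolume $1$. For $A\in\mathcal P_n^\circ$ and a smooth function $\rho>0$ on $T$ with $\int_T\rho\,dx=1$, consider the metric
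\begin{equation*}
g_{A,\rho}=\rho^{2/n}A^{-1}.
\end{equation*}
Its volume element is $\rho\,dx$. Up to isometry, these are all the metrics of volume $1$ on $T$ that are conformal to a flat metric; for $n=2$ they are all the metrics of area $1$. The Epstein case is $\rho=1$, for which $\zeta(g_{A,1},s)=\zeta(A^{1/2}L,s)$. Our main result is the following.

\begin{theor}\label{mt}
Let $n\geq2$, and let $L\subset\R^n$ be a lattice of covolume $1$ and kissing number $N$, all layers of which are $4$-designs. There is a neighbourhood $\U$ of $I_n$ in $\mathcal P_n^\circ$ such that
\begin{equation*}
\zeta(g_{A,\rho},s)>\zeta(L,s)\qquad\text{for }A\in\U,\ (A,\rho)\neq(I_n,1),
\end{equation*}
in each of the following two cases.
\begin{enumerate}
\item $s>\frac n2$ and $\max\rho\leq R$, where $R>1$ is given by
\begin{equation*}
R=\Big(\frac N{5n}\Big)^{n/(n+2)}\ \text{ if }n>2,\qquad R=1.001\ \text{ if }n=2.
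\end{equation*}
\item $s\geq Cn$ and $\rho$ is arbitrary. Here $C$ is an absolute constant.
\end{enumerate}
\end{theor}

Taking $\rho=1$ gives back Coulangeon's theorem, with one neighbourhood for all $s$. Part (1) requires no lower bound on $\rho$ and no control of its derivatives, and it is not perturbative in $\rho$: for the Leech lattice, $R>926$. Part (2) is a global statement in each conformal class. Our proof gives $C=10^7$, a value we have not tried to optimize. For $n>2$ conformal flatness cannot be dropped, whatever the value of $s>\frac n2$ (Proposition \ref{sharp}). We expect that the bound on $\rho$ can be removed for all $s>\frac n2$, but we have not proved this when $s<Cn$.

Section \ref{basics} contains the facts about designs and flat tori that we need, and Theorem \ref{mt} is proved in Section \ref{proof}. Examples are listed in Section \ref{ex}. Section \ref{arb} deals with metrics that are not conformally flat, and Section \ref{fr} with the limits of the result.

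\subsection*{Notation}
We write $p'$ for the transpose of $p$, and $A[p]=p'Ap$. The operator norm is $\Vert\cdot\Vert$ and the Schatten norms are $\Vert\cdot\Vert_s$. Integrals without limits are over $T$, with respect to $dx$. For $p\in L$ we put $e_p(x)=e^{2\pi ip\cdot x}$ and $\widehat f(p)=\int fe_{-p}$. For real $f$ we put $\Var f=\int f^2-(\int f)^2$. Sums indexed by $p$ or $q$ run over $L\setminus\{0\}$ unless otherwise stated.

The symbol $o(1)$ denotes a quantity which tends to $0$ as $A\to I_n$, \textit{uniformly} in $s$, in $\rho$ and in the lattice vectors involved. The neighbourhood $\U$ will be shrunk finitely many times without further mention.

\section{Basics.}\label{basics}
\subsection{Spherical designs.}
Until the end of Section \ref{proof}, $L$ is as in Theorem \ref{mt}. Its layers are $M_1,M_2,\dots$. The layer $M_j$ consists of $a_j$ vectors of squared length $m_j$, and we write $m=m_1$, $N=a_1$. The design property gives, for every symmetric matrix $H$ (see \cite{V} or \cite{C}),
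\begin{equation}\label{des}
\frac1{a_j}\sum_{p\in M_j}\frac{H[p]}{m_j}=\frac{\Tr H}n,\qquad
\frac1{a_j}\sum_{p\in M_j}\frac{H[p]^2}{m_j^2}=\frac{(\Tr H)^2+2\Tr H^2}{n(n+2)}.
\end{equation}
By the second formula the matrices $pp'$, $p\in M_j$, span the space of symmetric matrices. Hence
\begin{equation}\label{size}
a_j\geq n(n+1).
\end{equation}
By Venkov's classification \cite{V} of the lattices whose first layer is a $4$-design, $L$ is similar to $\mathbb A_2$ if $n=2$, the case $n=3$ does not occur, and $L$ is similar to $\mathbb D_4$, with $N=24$, if $n=4$. So either $n=2$, or $n\geq4$ and $N>5n$. In particular $R>1$.

For $y\geq1$, comparing volumes of balls shows that at most $(2\sqrt y+1)^n\leq3^ny^{n/2}$ vectors of $L$ satisfy $|p|^2\leq ym$. By partial summation,
\begin{equation}\label{pack}
\sum_p\Big(\frac m{|p|^2}\Big)^n\leq2\cdot3^n.
\end{equation}

\subsection{Flat metrics.}
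For $s>\frac n2$ put
\begin{equation*}
b=\frac s{s-1},\qquad r=\min(s,n),\qquad w_p=|p|^{-2s},\qquad Y_p=\frac{A[p]}{|p|^2},
\end{equation*}
\begin{equation*}
v_p=w_pY_p^{-r},\qquad h_p=\frac{v_p^{1/b}}{A[p]}=w_pY_p^{-(r+1-r/s)},\qquad Z=\sum_pv_p.
\end{equation*}
The exponents of $Y_p$ are bounded, so that
\begin{equation}\label{close}
v_p=(1+o(1))w_p,\qquad h_p=(1+o(1))w_p .
\end{equation}
The next lemma is a version of the computation in \cite{C} that is uniform in $s$.

\begin{lemma}\label{flat}
For all $A\in\U$ and $s>\frac n2$ we have $\sum_ph_p\geq Z\geq\zeta(L,s)$, and $Z>\zeta(L,s)$ if $A\neq I_n$.
\end{lemma}
\begin{proof}
Write $A=\exp H$ with $\Tr H=0$. Taylor's formula and (\ref{des}) give
\begin{equation}\label{taylor}
\frac1{a_j}\sum_{p\in M_j}Y_p^{-r}=1+\frac{r(r-\frac n2)}{n(n+2)}\Tr H^2+O(\Vert H\Vert^3),
\end{equation}
uniformly in $j$. If $s\geq n$, then $r=n$, and the assertions on $Z$ follow by summing over the layers.

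If $s\leq n$, then $Z=\zeta(A^{1/2}L,s)$. The residue of the Epstein zeta function at $\frac n2$ depends only on the covolume. By the usual theta integral representation, $Z-\zeta(L,s)$ is therefore a smooth function of $(H,s)$ near $\{0\}\times[\frac n2,n]$. By (\ref{taylor}) it equals
\begin{equation*}
\frac{s(s-\frac n2)\zeta(L,s)}{n(n+2)}\Tr H^2+O(\Vert H\Vert^3),
\end{equation*}
uniformly on this compact interval. The coefficient of $\Tr H^2$ is continuous and positive there, including at $s=\frac n2$. This proves the assertions on $Z$.

Finally $\theta=(r+1-r/s)/r\geq1$, so Jensen's inequality gives $\sum h_p/\zeta(L,s)\geq(Z/\zeta(L,s))^\theta\geq Z/\zeta(L,s)$.
\end{proof}

\subsection{Conformally flat metrics.}
Let $g=g_{A,\rho}$. The Dirichlet form of $\Delta_g/4\pi^2$ is
\begin{equation*}
\E(f)=\frac1{4\pi^2}\int(\nabla\bar f)'A\,\nabla f\ \rho^{1-2/n}.
\end{equation*}
Let $\mathcal H$ be the Sobolev space $H^1(T)$ modulo constants, with the norm $\E^{1/2}$. The quadratic form $\int|f|^2\rho-|\int f\rho|^2$ is represented on $\mathcal H$ by a positive compact operator $X$ with eigenvalues $1/\lambda_i$. Thus
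\begin{equation*}
\zeta(g,s)=\Vert X\Vert_s^s .
\end{equation*}
We shall use the quantities
\begin{equation*}
y_p=|\widehat\rho(p)|^2\leq1,\qquad V=\Var\rho=\sum_py_p,\qquad \delta=\frac{\sum_ph_py_p}{\sum_ph_p}.
\end{equation*}
Note that $V\leq\max\rho-1$, because $\int\rho^2\leq\max\rho$.

\section{Proof of Theorem \ref{mt}.}\label{proof}
By Lemma \ref{flat}, it is enough to show that
\begin{equation}\label{goal}
\zeta(g,s)\geq Z,\quad\text{with strict inequality if }\rho\neq1.
\end{equation}
In one case of Section \ref{glob} we shall instead compare $\zeta(g,s)$ directly with $\zeta(L,s)$.

\subsection{An interpolation inequality.}
Suppose that $n\geq4$, so that $s>2$. Put
\begin{equation*}
t=\frac{2s}n>1,\qquad\alpha=\Big(1-\frac2n\Big)b,\qquad u=\rho^\alpha .
\end{equation*}
Then $(s-1)(1-\alpha)=t-1$. Hence $1-\frac2n<\alpha<1$ and $\int u\leq1$. For nonzero $p,q\in L$ let $c_{pq}=p'Aq/\sqrt{A[p]A[q]}$. Put $v_0=0$, with $c_{pq}=0$ if $p$ or $q$ vanishes, and define
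\begin{equation*}
\Gamma(k)=\sum_{p\in L}\sqrt{v_pv_{p+k}}\;c_{p,p+k}^2\quad(k\in L),\qquad\gamma=1-\sup_{k\neq0}\frac{\Gamma(k)}Z .
\end{equation*}
We have $\Gamma(0)=Z$ and, by the Cauchy-Schwarz inequality, $0\leq\gamma\leq1$.

The key to the proof is the following lower bound. It uses the interpolation that proves the Kato-Seiler-Simon inequality \cite[Chapter 4]{Si}, but keeps the loss at the Hilbert-Schmidt endpoint.

\begin{proposition}\label{key}
For $n\geq4$, $s>\frac n2$, $A\in\U$ and any $\rho$,
\begin{equation}\label{keyeq}
\log\frac{\zeta(g,s)}Z\ \geq\ -\frac{s\delta}{1-\delta}-(s-1)\log\int u+\gamma\Var\sqrt u .
\end{equation}
\end{proposition}
\begin{proof}
Let $P\subset L\setminus\{0\}$ be finite, and let $S:\C^P\to\mathcal H$ map the basis vector of index $p$ to $\sqrt{h_p}\,e_p$. H\"older's inequality for Schatten norms gives
\begin{equation}\label{holder}
\sum_{p\in P}h_p(1-y_p)=\Tr(S^*XS)\leq\Vert X\Vert_s\,\Vert S^*S\Vert_b .
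\end{equation}
Since $\rho^{1-2/n}=u^{1/b}$, we have $S^*S=E(1/b)$, where
\begin{equation*}
E(z)_{pq}=(v_pv_q)^{z/2}\,c_{pq}\,\widehat{u^z}(p-q),\qquad p,q\in P.
\end{equation*}
This matrix is holomorphic and bounded in the strip $\frac12\leq\Re z\leq1$.

Let $\Re z=1$, and let $(p_1,\dots,p_n)$ be the coordinates of the unit vector $A^{1/2}p/\sqrt{A[p]}$. Then $E(z)=\int u^z\sum_i\xi_i\,\eta_i'$, where $\xi_i(x)$ and $\eta_i(x)$ are the column vectors with entries $v_p^{z/2}p_ie_{-p}(x)$ and $v_p^{z/2}p_ie_p(x)$. As $\sum_i|\xi_i||\eta_i|\leq Z$, we obtain
\begin{equation*}
\Vert E(z)\Vert_1\leq Z\int u .
\end{equation*}
Let $\Re z=\frac12$. Then $\sum_{k\in L}|\widehat{u^z}(k)|^2=\int u$ and $|\widehat{u^z}(0)|\leq\int\sqrt u$. Therefore
\begin{equation*}
\Vert E(z)\Vert_2^2\leq\sum_{k\in L}\Gamma(k)|\widehat{u^z}(k)|^2\leq Z\Big(\int u-\gamma\Var\sqrt u\Big)\leq Z\,\big(1-\gamma\Var\sqrt u\big)\int u,
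\end{equation*}
where the last step uses $\int u\leq1$.

Now $\frac1b=(1-\frac2s)\cdot1+\frac2s\cdot\frac12$. The three lines theorem for Schatten norms \cite[Chapter 2]{Si} yields
\begin{equation*}
\Vert E(1/b)\Vert_b^s\leq\sup_{\Re z=1}\Vert E(z)\Vert_1^{s-2}\sup_{\Re z=1/2}\Vert E(z)\Vert_2^2\leq\Big(Z\int u\Big)^{s-1}\big(1-\gamma\Var\sqrt u\big).
\end{equation*}
Insert this in (\ref{holder}), let $P$ exhaust $L\setminus\{0\}$, and use $\sum h_p\geq Z$. We get
\begin{equation*}
Z(1-\delta)^s\leq\zeta(g,s)\Big(\int u\Big)^{s-1}\big(1-\gamma\Var\sqrt u\big),
\end{equation*}
and (\ref{keyeq}) follows on taking logarithms.
\end{proof}

The negative term in (\ref{keyeq}) comes from the zero eigenvalue. The middle term becomes small when $s$ approaches $\frac n2$, and it is then the last term that compensates.

\begin{lemma}\label{gam}
Let $\nu=m^{-s}/\zeta(L,s)$. Then $\gamma\geq(1-o(1))\,\nu\,\dfrac{N-1}2$.
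\end{lemma}
\begin{proof}
Fix $k\neq0$ and write $q=p+k$. Then
\begin{equation*}
Z-\Gamma(k)=\sum_{p\in L}d_p,\qquad d_p=\frac{v_p+v_q}2-\sqrt{v_pv_q}\,c_{pq}^2\geq0 .
\end{equation*}
Suppose first that $A=I_n$. If $p$ is minimal and $q\neq0,\pm p$, the inequalities $|q\pm p|^2\geq|p|^2$ give $2|p\cdot q|\leq|q|^2$, hence $c_{pq}^2\leq|q|^2/4m$. Since $s\geq2$, we also have $\sqrt{v_pv_q}\leq m^{-s}\,m/|q|^2$. Thus $\sqrt{v_pv_q}\,c_{pq}^2\leq m^{-s}/4$. This bound is trivial for $q=0$, and it also holds with the roles of $p$ and $q$ exchanged.

Consequently, if exactly $i$ of the two vectors $p,q$ are minimal and $q\neq-p$, then $d_p\geq i\,m^{-s}/4$. The numbers $i$ add up to $2N$, and $q=-p$ for at most one $p$. So the terms with $i\geq1$ contribute at least $(N-1)m^{-s}/2$.

For general $A$, each of these at most $2N$ terms changes by $o(1)\,m^{-s}$, by (\ref{close}). Finally $Z=(1+o(1))\zeta(L,s)$.
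\end{proof}

\subsection{Part (1) in dimension $n\geq4$.}
Let $\rho\leq R$. On $(0,R]$ we have
\begin{equation*}
-(x^\alpha)''\geq\alpha(1-\alpha)R^{\alpha-2},\qquad (x^{\alpha/2})'\geq\tfrac\alpha2R^{\alpha/2-1}.
\end{equation*}
Also $R^{\alpha-2}\geq R^{-1-2/n}=5n/N$. Since $\Var f=\frac12\iint(f(x)-f(x'))^2\,dx\,dx'$, it follows that
\begin{equation*}
-\log\int u\geq1-\int u\geq\frac{\alpha(1-\alpha)}2\cdot\frac{5n}NV,\qquad\Var\sqrt u\geq\frac{\alpha^2}4\cdot\frac{5n}NV .
\end{equation*}
We now use Lemma \ref{gam}, the identity $(s-1)(1-\alpha)=t-1$ and the inequality $1\geq\nu(N-1)$. The last two terms of (\ref{keyeq}) add up to at least
\begin{equation*}
(1-o(1))\,\nu(N-1)\,\frac{5n}N\,V\;\frac{\alpha(4t-4+\alpha)}8 .
\end{equation*}
The number $\alpha=t(n-2)/(nt-2)$ increases with $n$ for fixed $t$. So $\alpha\geq t/(2t-1)\geq1/t\geq3-2t$, and therefore $\alpha(4t-4+\alpha)\geq\alpha(2t-1)\geq t$. As $nt=2s$ and $N\geq20$, these two terms are at least $(1-o(1))\frac54\cdot\frac{19}{20}\,s\nu V$.

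On the other hand, (\ref{close}) gives $\delta\leq(1+o(1))\nu V$, and $\nu V\leq R/N\leq\frac1{20}$. Hence
\begin{equation*}
\log\frac{\zeta(g,s)}Z\geq\Big(\frac{19}{16}-\frac{20}{19}-o(1)\Big)s\nu V,
\end{equation*}
which proves (\ref{goal}).

\subsection{Part (1) in dimension $2$.}\label{two}
Here $L$ is hexagonal. Dividing all eigenvalues by $m$, we may compute as if $m=1$. The form $\E$ does not depend on $\rho$, and the argument rests on the convexity of $\Tr X^s$ (compare \cite{LM}). Put $\mu_p=1/A[p]$. The functions $f_p=\sqrt{\mu_p}\,e_p$ form an orthonormal basis of $\mathcal H$, in which
\begin{equation*}
X_{pq}=\sqrt{\mu_p\mu_q}\,\big(\widehat\rho(p-q)-\widehat\rho(p)\overline{\widehat\rho(q)}\big).
\end{equation*}
Let $\iota=\sum_pw_py_p$. Then $\iota\leq V$, and $\iota>0$ unless $\rho=1$. Since $V\leq R-1$, the next two lemmas prove part (1) for $n=2$.

\begin{lemma}\label{large}
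If $s\geq2$ and $\iota\leq\frac1{100}$, then (\ref{goal}) holds.
\end{lemma}
\begin{proof}
We have $\Vert Xf_p\Vert^2=\mu_p^2\big((1-y_p)^2+T_p\big)$, where
\begin{equation*}
T_p=\sum_{q\neq p}\frac{\mu_q}{\mu_p}\,\big|\widehat\rho(q-p)-\widehat\rho(q)\overline{\widehat\rho(p)}\big|^2 .
\end{equation*}
Since $s\geq2$, Jensen's inequality gives $\sum_p\Vert Xf_p\Vert^s\leq\Tr X^s$. By H\"older's inequality,
\begin{equation}\label{col}
Z^{1/b}\zeta(g,s)^{1/s}\geq\sum_ph_p\sqrt{(1-y_p)^2+T_p}\geq\sum_ph_p(1-y_p)+\sum_{p\in M_1}h_p\big(\sqrt{1+T_p}-1\big).
\end{equation}
For $k\neq0$ we claim that
\begin{equation*}
\sum_{p\in M_1,\,p\neq-k}|p+k|^{-2}\geq\tfrac{35}{12}|k|^{-2}.
\end{equation*}
If $|k|=1$, the sum is $2+\frac23+\frac14$. Otherwise $|k|^2\geq3$, and by convexity the sum is at least $6/(|k|^2+1)\geq\frac92|k|^{-2}$.

Put $Q=\sum_p|p|^{-2}y_p\geq\iota$, and note that $\sum_{p\in M_1}y_p\leq\iota$. The claim and the triangle inequality in $\ell^2$ give
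\begin{equation*}
\sum_{p\in M_1}T_p\geq(1-o(1))\Big(\sqrt{\tfrac{35}{12}Q}-\sqrt{\iota Q}\Big)^2\geq\tfrac52\,\iota .
\end{equation*}
The function $\sqrt{1+x}-1$ is subadditive, and $\sqrt{1+\frac52\iota}-1\geq\frac65\iota$. So the right-hand side of (\ref{col}) is at least $Z+(\frac15-o(1))\iota$, which proves (\ref{goal}).
\end{proof}

\begin{lemma}
If $1<s<2$ and $\rho\leq R=1.001$, then (\ref{goal}) holds.
\end{lemma}
\begin{proof}
Let $G=\operatorname{diag}(\mu_p)$. Then $Z=\Tr G^s$ and $X\leq RG$. We first replace $X$ and $G$ by their compressions to a finite set of basis vectors, which can only decrease $\Tr X^s$. Put $D=X-G$ and $X_\theta=G+\theta D$ for $0\leq\theta\leq1$. From the formula $x^{s-1}=c_s\int_0^\infty x(x+\tau)^{-1}\tau^{s-2}d\tau$, with $c_s>0$, we get
\begin{equation*}
\frac{d^2}{d\theta^2}\Tr X_\theta^s=sc_s\int_0^\infty\Tr\big((X_\theta+\tau)^{-1}D\big)^2\,\tau^{s-1}d\tau .
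\end{equation*}
Since $X_\theta\leq RG$, the right-hand side does not increase if $X_\theta$ is replaced by the diagonal matrix $RG$. It then equals $sR^{s-2}\sum W_{pq}|D_{pq}|^2/\mu_p\mu_q$, where
\begin{equation*}
W_{pq}=\mu_p\mu_q\frac{\mu_p^{s-1}-\mu_q^{s-1}}{\mu_p-\mu_q}=(s-1)\int_0^1\big(\tau A[p]+(1-\tau)A[q]\big)^{-s}d\tau .
\end{equation*}
Apply Taylor's formula, discard the diagonal terms of second order, and let the finite set grow. We obtain
\begin{equation}\label{second}
\frac{\zeta(g,s)-Z}s\geq-\sum_p\mu_p^sy_p+\frac1{2R}\sum_{p\neq q}W_{pq}\big|\widehat\rho(p-q)-\widehat\rho(p)\overline{\widehat\rho(q)}\big|^2 .
\end{equation}
We shall prove that
\begin{equation}\label{claim}
\sum_{p-q=k}W_{pq}\geq(1-o(1))\,\tfrac94\,|k|^{-2s}\qquad(k\neq0).
\end{equation}
Admit this. Since $W_{pq}\leq\mu_p^s+\mu_q^s$, we have $\sum W_{pq}y_py_q\leq(2+o(1))V\iota$. By the triangle inequality, the right-hand side of (\ref{second}) is then at least
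\begin{equation*}
\Big(\frac{(\frac32-\sqrt{2V})^2}{2R}-1-o(1)\Big)\iota\geq(0.05-o(1))\,\iota,
\end{equation*}
because $V\leq10^{-3}$. This gives (\ref{goal}).

It remains to prove (\ref{claim}). The midpoint $x=(p+q)/2$ runs through $\frac k2+L$ with $\pm\frac k2$ removed. By convexity,
\begin{equation*}
W_{pq}\geq(1-o(1))(s-1)|k|^{-2s}\xi_x^{-s},\qquad\xi_x=\frac{|x|^2}{|k|^2}+\frac14 .
\end{equation*}
Let $\mathcal N(y)$ be the number of such $x$ with $\xi_x\leq y$. We check that $\mathcal N(y)\geq\frac94y$ for $y\geq2$. The lattice has cells of area $\sqrt3/2$ and covering radius $1/\sqrt3$, so
\begin{equation*}
\mathcal N(y)\geq\frac{2\pi}{\sqrt3}\Big(|k|\sqrt{y-\tfrac14}-\frac1{\sqrt3}\Big)^2-2 .
\end{equation*}
This is at least $5y-2$ if $|k|^2\geq3$ and $y\geq2$, and at least $2.44y-2$ if $|k|=1$ and $y\geq12$. Both bounds suffice. For $|k|=1$ and $2\leq y<12$, the inequality follows from the values
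\begin{equation*}
\mathcal N(2)=6,\quad\mathcal N(\tfrac52)=8,\quad\mathcal N(\tfrac72)=12,\quad\mathcal N(5)=16,\quad\mathcal N(\tfrac{11}2)=20,\quad\mathcal N(8)=28 .
\end{equation*}
Finally,
\begin{equation*}
(s-1)\sum_x\xi_x^{-s}\geq s(s-1)\int_2^\infty\mathcal N(y)y^{-s-1}dy\geq\tfrac94\,s\,2^{1-s}\geq\tfrac94 . \qedhere
\end{equation*}
\end{proof}

\subsection{Part (2).}\label{glob}
We measure the concentration of $\rho$ layer by layer. Put
\begin{equation*}
\delta_j=\frac1{a_j}\sum_{p\in M_j}y_p\in[0,1],\qquad\delta_0=150^{-2},\qquad\eta=10^{-6}.
\end{equation*}
If the first few $\delta_j$ are small, the middle term of (\ref{keyeq}) dominates. If one of them is not, $\lambda_1$ drops by a definite factor. Both facts rest on the following estimate, whose first step is a Brascamp-Lieb type argument.

\begin{lemma}\label{mom}
Let $f=\sum_{p\in M_j}c_pe_p$ be real, with $\sum|c_p|^2=1/a_j$. Suppose that $\beta=n$, or that $n\geq4$ and $1\leq\beta\leq n$. Then $|f|\leq1$, and
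\begin{equation*}
\log\int(1+\kappa f)^{-\beta}\leq\frac{\beta^2\kappa^2}{3n}\qquad\text{for }|\kappa|\leq\tfrac1{25}.
\end{equation*}
\end{lemma}
\begin{proof}
The bound $|f|\leq1$ is the Cauchy-Schwarz inequality. Choose one vector in each pair $\pm p$ of $M_j$. Among these, draw $n$ vectors at random, with probability proportional to the square of their determinant, and call the resulting set $B$. By the Cauchy-Binet formula and the first identity in (\ref{des}), each chosen vector lies in $B$ with probability $\varpi=2n/a_j$. So $f$ is the expectation of $\varpi^{-1}\sum_{p\in B}2\Re(c_pe_p)$.

The vectors of $B$ are linearly independent, so the $e_p$, $p\in B$, are independent and uniformly distributed on the unit circle. Moreover $\int e^{2\Re(ce_p)}\leq e^{|c|^2}$. The functional $F\mapsto\log\int e^F$ is convex, and we conclude that
\begin{equation}\label{subg}
\log\int e^{\sigma f}\leq\varpi\cdot\frac{\sigma^2}{\varpi^2}\cdot\frac1{2a_j}=\frac{\sigma^2}{4n}\qquad(\sigma\in\R).
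\end{equation}

Suppose that $\beta\geq8$, and put $\tau=\beta\kappa^2$. We have $(1+\kappa f)^{-\beta}\leq e^{-\beta\kappa f+\tau f^2}$. Write $e^{\tau f^2}$ as the expectation of $e^{\sqrt{2\tau}\,\chi f}$, with $\chi$ a standard Gaussian variable, and apply (\ref{subg}). This gives
\begin{equation*}
\log\int(1+\kappa f)^{-\beta}\leq-\frac12\log\Big(1-\frac\tau n\Big)+\frac{\beta^2\kappa^2}{4(n-\tau)}\leq\frac{\beta(\beta+2)\kappa^2}{4n(1-\kappa^2)}\leq\frac{\beta^2\kappa^2}{3n}.
\end{equation*}

Suppose that $\beta<8$. We have $\int f=0$ and, by (\ref{size}), $\int f^2\leq1/n(n+1)$. Taylor's formula gives
\begin{equation*}
\int(1+\kappa f)^{-\beta}\leq1+\frac{\beta(\beta+1)\kappa^2}{2n(n+1)}\,(0.96)^{-\beta-2}.
\end{equation*}
It is thus enough that $(1+1/\beta)(0.96)^{-\beta-2}\leq\frac23(n+1)$. The left-hand side is less than $3.1$ for $1\leq\beta<8$, which settles $n\geq4$. It is less than $1.8$ for $\beta=2$, which settles $n=2$.
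\end{proof}

\begin{lemma}\label{ent}
If $n\geq4$ and $s\geq n$, then for every $j$
\begin{equation*}
-(s-1)\log\int u\geq\tfrac34(2s-n)\min(\delta_j,\delta_0).
\end{equation*}
\end{lemma}
\begin{proof}
Let $d=\min(\delta_j,\delta_0)$, which we may assume positive. Take $c_p=\widehat\rho(p)/(a_j\sqrt{\delta_j})$ in Lemma \ref{mom}, so that $\int f\rho=\sqrt{\delta_j}\geq\sqrt d$. Put $\beta=\alpha/(1-\alpha)$. From $\alpha>1-\frac2n$ we get $\beta\geq\frac n4\geq1$, and from $1-\alpha\geq(t-1)/s\geq\frac1n$ we get $\beta\leq n$. Put $\kappa=3n\sqrt d/2\beta$, which is at most $\frac1{25}$. H\"older's inequality gives
\begin{equation*}
\int u\leq\Big(\int(1-\kappa f)\rho\Big)^\alpha\Big(\int(1-\kappa f)^{-\beta}\Big)^{1-\alpha}.
\end{equation*}
By Lemma \ref{mom},
\begin{equation*}
\log\int u\leq\alpha\Big(-\kappa\sqrt d+\frac{\beta\kappa^2}{3n}\Big)=-\tfrac34n(1-\alpha)d .
\end{equation*}
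It remains to recall that $n(s-1)(1-\alpha)=2s-n$.
\end{proof}

The next lemma is a quantitative form of the argument of \cite{H,LY,EI1}.

\begin{lemma}\label{hersch}
If $\delta_j\geq\delta_0$, then $\lambda_1\leq e^{-3\eta}\,\Vert A\Vert\,m_j$.
\end{lemma}
\begin{proof}
The map $\Phi=a_j^{-1/2}(e_p)_{p\in M_j}$ takes values in the unit sphere of the Euclidean space $\{z\in\C^{M_j}:z_{-p}=\bar z_p\}$. By (\ref{des}), its differential multiplies all lengths by $2\pi\sqrt{m_j/n}$. For $|a|<1$, consider the conformal map of the sphere
\begin{equation*}
F_a(z)=a+(1-|a|^2)\frac{z+a}{|z+a|^2}.
\end{equation*}
The image of $\rho\,dx$ under $\Phi$ has no atoms. By Hersch's lemma \cite{H,LY}, we can therefore choose $a$ with $\int(F_a\circ\Phi)\rho=0$.

The points $-z$, $a$ and $F_a(z)$ lie on a line. The distance $|F_a(z)-z|$ is twice the distance from the origin to that line, so it is at most $2|a|$. Hence $\sqrt{\delta_j}=|\int\Phi\rho|\leq2|a|$, and
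\begin{equation*}
\kappa_a:=\frac{2|a|}{1+|a|^2}\geq|a|\geq\frac1{300}.
\end{equation*}
The function $f=\Phi\cdot a/|a|$ is as in Lemma \ref{mom}. At the point $\Phi(x)$, the map $F_a$ multiplies lengths by $J=\sqrt{1-\kappa_a^2}/(1+\kappa_af)$. Using the coordinates of $F_a\circ\Phi$ as test functions, and then H\"older's inequality, we get
\begin{equation*}
\lambda_1\leq\Vert A\Vert\,m_j\int J^2\rho^{1-2/n}\leq\Vert A\Vert\,m_j\,\Omega(\kappa_a)^{2/n},\qquad\Omega(\kappa)=(1-\kappa^2)^{n/2}\int(1+\kappa f)^{-n}.
\end{equation*}

We check that $\Omega$ is nonincreasing on $[0,1)$. Put $\psi=1+\kappa f$. Differentiating,
\begin{equation*}
\Omega'(\kappa)=-n(1-\kappa^2)^{n/2-1}\int\big(\kappa(1-f^2)\psi^{-n-1}+f\psi^{-n}\big).
\end{equation*}
Now $f$ is an eigenfunction of the flat Laplacian with eigenvalue $4\pi^2m_j$, and $|\nabla f|^2\leq4\pi^2\frac{m_j}n(1-f^2)$. Integration by parts gives
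\begin{equation*}
\int f\psi^{-n}=-\frac{n\kappa}{4\pi^2m_j}\int|\nabla f|^2\psi^{-n-1}\geq-\kappa\int(1-f^2)\psi^{-n-1}.
\end{equation*}
Thus $\Omega'\leq0$. Lemma \ref{mom} with $\beta=n$ and $\kappa=\frac1{300}$ now gives $\Omega(\kappa_a)^{2/n}\leq e^{-\kappa^2/3}\leq e^{-3\eta}$.
\end{proof}

We can now prove part (2). Let $s\geq10^7n$, and assume that $\Vert A\Vert\leq e^\eta$ on $\U$. Call a layer \textit{low} if $m_j\leq e^\eta m$. By (\ref{pack}),
\begin{equation}\label{tail}
m^s\zeta(L,s)\leq2\cdot3^n,\qquad\frac1{\zeta(L,s)}\sum_{|p|^2>e^\eta m}w_p\leq2\cdot3^ne^{-\eta(s-n)}\leq\frac{\delta_0}{10}.
\end{equation}

Suppose that $\delta_j\geq\delta_0$ for some low layer. Lemma \ref{hersch} gives $\lambda_1\leq e^{-\eta}m$. Therefore
\begin{equation*}
\zeta(g,s)\geq\lambda_1^{-s}\geq e^{10n}m^{-s}>\zeta(L,s).
\end{equation*}

Otherwise, put $d=\min(\delta_0,\sup_j\delta_j)$, which is positive unless $\rho=1$. We have $\delta_j\leq d$ for the low layers, and $\delta_j\leq d/\delta_0$ for all layers. By (\ref{tail}),
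\begin{equation*}
\sum_pw_py_p\leq1.1\,d\,\zeta(L,s).
\end{equation*}
If $n=2$, then in the normalization of Section \ref{two} this gives $\iota\leq1.1\cdot18\,\delta_0<\frac1{100}$, and Lemma \ref{large} applies. If $n\geq4$, it gives $\delta\leq(1.1+o(1))d$. Proposition \ref{key} and Lemma \ref{ent} then yield
\begin{equation*}
\log\frac{\zeta(g,s)}Z\geq-1.2\,sd+1.4\,sd .
\end{equation*}
In both cases (\ref{goal}) holds, and Theorem \ref{mt} is proved. \qed

\begin{remark}
For $A=I_n$ and $n\geq4$, the proof of part (1) makes no use of designs. So for every lattice of rank $n\geq4$ and kissing number $N>5n$, and every $s>\frac n2$, the flat metric is the unique minimum of $\zeta(\cdot,s)$ among the metrics $g_{I_n,\rho}$ with $\rho\leq R$.
\end{remark}

\section{Examples.}\label{ex}
Theorem \ref{mt} applies, after rescaling, to all the examples of \cite{C}. These include $\mathbb E_6$, $\mathbb E_7$ and their duals, and the Barnes-Wall lattices of rank $2^k\geq8$. By the results of Bachoc and Venkov \cite{BV}, they also include the extremal $\ell$-modular lattices with $\ell=1$ and $n\equiv0,8\bmod24$, with $\ell=2$ and $n\equiv0,4\bmod16$, and with $\ell=3$ and $n\equiv0,2\bmod12$. Here are some values of $R$, rounded down. The last two columns refer to extremal even unimodular lattices.
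\begin{equation*}
\begin{array}{c|ccccccc}
L&\mathbb D_4&\mathbb E_8&\mathrm K_{12}&\Lambda_{16}&\Lambda_{24}&n=32&n=48\\ \hline
N&24&240&756&4320&196560&146880&52416000\\
R&1.12&4.19&8.7&34&926&614&10^5
\end{array}
\end{equation*}

For $L=\mathbb A_2$ the competitors are all the metrics on the $2$-torus whose conformal class is close to the equilateral one and whose area density is at most $R$. For $s\geq2C$ the condition on the density disappears. In every dimension, letting $s\to\infty$ in part (2) gives $\lambda_1\leq m$ for all $A\in\U$ and all $\rho$. For $A=I_n$ this is the bound of \cite{LY,EI1} for these tori.

\section{Arbitrary metrics.}\label{arb}
We now show that Theorem \ref{mt} does not extend to all metrics, even in the $C^\infty$ topology. The deformations have high frequency, as the analysis in \cite{O1} suggests.

\begin{proposition}\label{sharp}
Let $L$ be any lattice of rank $n\geq3$ and covolume $1$, and let $s>\frac n2$. There is a real analytic family $g_\varepsilon$ of metrics of volume $1$ on $T$, with $g_0=I_n$, such that $\zeta(g_\varepsilon,s)<\zeta(L,s)$ for all small $\varepsilon\neq0$.
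\end{proposition}
\begin{proof}
Fix $k_0\in L\setminus\{0\}$ and a symmetric matrix $B\neq0$ with $\Tr B=0$ and $Bk_0=0$. Such a matrix exists because $n\geq3$. Let $k$ be a nonzero integer multiple of $k_0$, and put
\begin{equation*}
g_\varepsilon=\exp\big(-\varepsilon\cos(2\pi k\cdot x)B\big).
\end{equation*}
The volume element is $dx$. Let $K_\varepsilon$ be the matrix of the Dirichlet form in the basis $(e_p)_{p\neq0}$. Its term of order $\varepsilon$ has the entries $B[p]/2$ in the positions $(p\pm k,p)$ and no others. Its term of order $\varepsilon^2$ has the diagonal entries $B^2[p]/4$.

For complex $\varepsilon$ in a fixed disc we have $K_\varepsilon=K_0^{1/2}(1+E_\varepsilon)K_0^{1/2}$ with $\Vert E_\varepsilon\Vert\leq\frac12$. So the finite compressions of $K_\varepsilon$ have their spectra in the right half-plane. The traces of their $(-s)$-th powers are holomorphic in $\varepsilon$, and bounded by $2^s\zeta(L,s)$ by Weyl's inequality. For real $\varepsilon$ they converge to $\zeta(g_\varepsilon,s)$, by the min-max principle. By Vitali's theorem, $\zeta(g_\varepsilon,s)$ is analytic in $\varepsilon$ and may be expanded by finite-dimensional perturbation theory. The linear term vanishes, and the coefficient of $\varepsilon^2$ is
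\begin{equation*}
-\frac s4\sum_p\frac{B^2[p]}{|p|^{2s+2}}+\frac s4\sum_{p\neq-k}B[p]^2\,\frac{|p|^{-2s-2}-|p+k|^{-2s-2}}{|p+k|^2-|p|^2},
\end{equation*}
where the quotient is extended by continuity.

The first term is negative and does not depend on $k$. For $0<x\leq y$ we have $(x^{-s-1}-y^{-s-1})/(y-x)\leq(s+1)x^{-s-1}/y$. Moreover $B[p]=B[p+k]$, and the longer of $p$ and $p+k$ has length at least $|k|/2$. So the second sum is at most
\begin{equation*}
2(s+1)\Vert B\Vert^2\sum_p|p|^{-2s}\min\Big(1,\frac{4|p|^2}{|k|^2}\Big).
\end{equation*}
This tends to $0$ as $|k|\to\infty$, and it suffices to take $k$ large.
\end{proof}

\section{Final remarks.}\label{fr}
\begin{enumerate}
\item The statement one would like is Theorem \ref{mt} for all $s>\frac n2$ and all $\rho$. What remains open is the case where $\frac n2<s<Cn$ and $\max\rho>R$. The bound (\ref{keyeq}) cannot settle it alone, because $\delta$ tends to $1$ when $\rho\,dx$ concentrates at a point. For $n=2$, the limit $s\to1$ of this statement is a sharp logarithmic Hardy-Littlewood-Sobolev inequality on the torus (see \cite{LL,O2}).

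\item We have not extended the assertions of \cite[Theorem 1]{C} on the height and on the range $0<s<\frac n2$. For $n\geq3$, no neighbourhood of conformally flat metrics can serve for that whole range. Indeed $\zeta(g_{A,\rho},s)$ has a pole at $s=\frac n2-1$, whose residue is a positive multiple of the total scalar curvature. This is a positive multiple of $\int A[\nabla\rho^{(n-2)/2n}]$. So for every nonconstant $\rho$, the function $\zeta(g_{A,\rho},s)$ tends to $-\infty$ as $s$ increases to $\frac n2-1$.

\item The main theorem of \cite{CS} states that a lattice whose layers are $4$-designs is locally optimal among periodic point sets for the potential $|x|^{-2s}$, $s>\frac n2$. We have not used it, and the lattice $\mathbb E_7^*$ shows that it needs a further hypothesis. Let $D^+$, $D^-$ be the two half-integral cosets of $\mathbb D_6$ in its dual, and let $D^0=\Z^6\setminus\mathbb D_6$. Put $U=\sqrt2\,\Z$ and $U'=U+1/\sqrt2$. Then $\mathbb E_7^*=\Lambda\cup\Lambda'$, where
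\begin{equation*}
\Lambda=(U\times\mathbb D_6)\cup(U'\times D^0),\qquad\Lambda'=(U\times D^-)\cup(U'\times D^+),
\end{equation*}
and $\Lambda$ is a sublattice of index $2$. Translate $\Lambda'$ by $(\tau,0)$, which preserves the density. As $D^+$ and $D^-$ have the same theta series, the part of the Gaussian energy that depends on $\tau$ is
\begin{equation*}
\sum_{y\in D^+}e^{-c|y|^2}\ \sum_{j\in\Z}e^{-c(\tau+j/\sqrt2)^2}.
\end{equation*}
By Poisson summation, this is strictly smaller for $0<\tau<1/\sqrt2$ than for $\tau=0$, for every $c>0$. Integrating against $c^{s-1}dc$ shows that $\mathbb E_7^*$ is not locally optimal among periodic sets for any $s>\frac72$. Theorem \ref{mt}, on the other hand, does apply to it.
\end{enumerate}

\end{document}
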